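\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\G}{\mathrm{PSL}_2\mathbb{C}}
\DeclareMathOperator{\Hb}{H}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\begin{document}
\title{Separating bounded fundamental classes by averaging over an end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farre showed that finitely generated Kleinian groups without parabolics whose ending laminations are sufficiently different define linearly independent, uniformly separated classes in degree three bounded cohomology. We give a short proof that uses neither the curve complex nor the model manifold. Averaging over a geometrically infinite end defines a linear functional on bounded cohomology. It equals one on the class of the given manifold, and it vanishes on the class of every manifold in which the ending lamination is realized. The argument treats compressible and incompressible ends together, and it yields the optimal separation constant, the volume of the regular ideal tetrahedron.
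\end{abstract}
\maketitle

\section{Introduction}

Hyperbolic $3$-manifolds of infinite volume are a basic source of classes in degree three bounded cohomology. Let $\Gamma$ be a finitely generated group. Throughout this paper, a \emph{representation} is a discrete and faithful homomorphism $\rho:\Gamma\to\G$ without parabolic or elliptic elements, and $M_\rho=\bH^3/\rho(\Gamma)$. The signed volume of geodesic tetrahedra defines the \emph{bounded fundamental class} $[\hat\omega_\rho]\in\Hb^3_b(\Gamma;\bR)$. Its pseudo-norm is at most $v_3$, the volume of the regular ideal tetrahedron.

Yoshida \cite{Yoshida} and Soma \cite{Soma:surfaces} distinguished such classes for surface groups with bounded geometry, and Soma \cite{Soma:tame} showed that the pseudo-norm equals $v_3$ when there is a geometrically infinite end. Farre \cite{Farre} proved that ending laminations distinguish the classes with no assumption on injectivity radius. We give a new proof of his main results, in the following form.

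\begin{theorem}\label{main}
Let $\{\rho_i: i\in J\}$ be representations of $\Gamma$. Suppose that each $M_{\rho_i}$ has an ending lamination which is not an ending lamination of any $M_{\rho_j}$ with $j\ne i$. Then for all real numbers $a_i$, finitely many of them non-zero,
\[\Big\|\sum_i a_i[\hat\omega_{\rho_i}]\Big\|_\infty\ge v_3\max_i|a_i|.\]
In particular, the classes $[\hat\omega_{\rho_i}]$ are linearly independent.
\end{theorem}

Linear independence is Theorem 1.1 of \cite{Farre}. The inequality, with a constant $\epsilon(\Gamma)>0$ in place of $v_3$, is Theorem 1.2 there. A sum with one term shows that $v_3$ cannot be improved. We deduce Theorem \ref{main} from a statement about a single end.

\begin{theorem}\label{functional}
Let $\lambda$ be the ending lamination of a geometrically infinite end of $M_\rho$. There is a linear map $\tau:\Hb_b^3(\Gamma;\bR)\to\bR$ such that
\begin{enumerate}[(i)]
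\item $\tau[\hat\omega_\rho]=1$;
\item $v_3\,|\tau[c]|\le\|[c]\|_\infty$ for every class $[c]$;
\item $\tau[\hat\omega_{\rho'}]=0$ for every representation $\rho'$ such that $\lambda$ is realized in $M_{\rho'}$.
\end{enumerate}
\end{theorem}

We keep Farre's strategy of finding regions whose volume is large for $\rho$ and bounded for $\rho'$. We also keep his way of obtaining the upper bound, by integrating a primitive of the volume form over surfaces that stay in a compact set. The difficulty in \cite{Farre} is to control homotopies through the thin part and to triangulate the regions efficiently. This is done there with hierarchies, the bi-Lipschitz model of \cite{BCM}, the triangulations of \cite{Brock}, and a telescope of tori. We turn cochains into differential forms, so the regions need no triangulation. The homotopies become linear interpolations between partitions of unity, and their cost is bounded by Dirichlet energy. Since energy is conformally invariant, an area bound on the surfaces is all the geometric control we need. Embedded surfaces of bounded area come from the theorem of Freedman--Hass--Scott. The other results about Kleinian groups that we quote serve to define and compare ending laminations, as they do in \cite{Farre}.

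The closest later work is Soma's \cite{Soma:volume}, which also avoids the curve complex; see \cite{NakanoSoma} for a recent account and an extension to arbitrary homomorphisms of surface groups. For two manifolds with incompressible ends, Soma shows that a distance less than $v_3$ between their classes forces a degenerate end of one to be bi-Lipschitz to an end of the other. So the constant $v_3$ for such pairs is due to him, with a stronger conclusion. His proof joins smearing chains to surfaces by chains of bounded norm, and then uses the rigidity of tetrahedra of almost maximal volume. We need no rigidity argument.

Our tools are classical. The proof of (i) and (ii) is a form of Thurston's smearing \cite[Chapter 6]{Thurston}, which Soma applied to degenerate ends in \cite{Soma:tame}. The forms are those of Whitney \cite{Whitney}; for related uses in bounded cohomology see \cite{Gromov,KimKim,Had}. Changing a metric in order to confine a least area surface is a familiar device \cite{CG,CHMR}.

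The paper is organized as follows. We collect background in \S\ref{prelims} and pass from cochains to forms in \S\ref{forms}. In \S\ref{average} we define $\tau$ and prove (i) and (ii). In \S\ref{above} we prove the estimate that gives (iii), and in \S\ref{conclusion} we deduce the theorems.

\section{Preliminaries}\label{prelims}

\subsection{Bounded cohomology and the volume cocycle}
An \emph{$n$-cochain} on a $\Gamma$-set $X$ is an alternating $\Gamma$-invariant function $X^{n+1}\to\bR$. We write $\delta$ for the homogeneous coboundary and $\|\cdot\|_\infty$ for the supremum norm. The bounded cochains on $X=\Gamma$ compute $\Hb_b^\bullet(\Gamma;\bR)$, and the pseudo-norm of a class is the infimum of the norms of its representatives \cite[Chapter 4]{Frigerio}.

Let $\Vol(x_0,\dots,x_3)$ be the signed volume of the geodesic tetrahedron with vertices $x_i\in\bH^3\cup\partial\bH^3$. This is a cocycle of norm $v_3$. Fix $o\in\bH^3$. Then $\hat\omega_\rho$ is the pullback of $\Vol$ by the injection $\gamma\mapsto\rho(\gamma)o$.

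\subsection{Geometrically infinite ends}\label{ends}
By the Tameness Theorem \cite{Agol,CG}, a geometrically infinite end of $M=M_\rho$ has a neighborhood $E$ diffeomorphic to $S\times[0,\infty)$, where $S=S\times\{0\}$ is a closed orientable surface of genus at least two. Put $A=2\pi|\chi(S)|$. A sequence of subsets of $E$ \emph{exits} if each compact set meets only finitely many of them. We use two facts due to Thurston, Bonahon and Canary \cite{Thurston,Bonahon,Canary}.
\begin{enumerate}
\item[(E1)] There are piecewise smooth maps $S\to E$ of area at most $A$, homotopic in $E$ to the inclusion, whose images exit. (These are simplicial hyperbolic surfaces.)
\item[(E2)] There is a minimal filling geodesic lamination $\lambda\subset S$, the \emph{ending lamination}, which supports a measured lamination in the Masur domain. If simple closed curves $\alpha_k\subset S$ are homotopic in $E$ to exiting closed geodesics, then $\alpha_k\to\lambda$.
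\end{enumerate}
Here $\alpha_k\to\lambda$ means that every subsequential Hausdorff limit of the geodesic representatives on $S$ contains $\lambda$. This does not depend on the hyperbolic metric on $S$. We fix $M$, $E$ and $\lambda$ from now on.

\subsection{Realized laminations}
Let $\rho'$ be a second representation, let $M'=M_{\rho'}$, and let $\phi:M\to M'$ be a homotopy equivalence inducing $\rho'\rho^{-1}$. To say that $\lambda$ \emph{is an ending lamination of $M'$} means that $\phi|_S$ is homotopic to a homeomorphism onto the surface facing an end of $M'$, which carries $\lambda$ to the ending lamination of that end. We say that $\lambda$ is \emph{realized} in $M'$ if, for some hyperbolic metric on $S$, the map $\phi|_S$ is homotopic to a $1$-Lipschitz map sending each leaf of $\lambda$ to a geodesic at unit speed. A pleated surface realizing $\lambda$ is such a map.

\begin{theorem}[Namazi--Souto {\cite[Theorem 1.4]{NS}}]\label{NS}
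If $\lambda$ is not an ending lamination of $M'$, then it is realized in $M'$.
\end{theorem}

Let $\hat S\to S$ be the cover corresponding to the kernel of $\pi_1(S)\to\Gamma$. The Masur domain enters only through a lemma of Otal \cite{Otal}, stated as \cite[Lemma 2.1]{Ohshika}: no geodesic lamination containing $\lambda$ has a homoclinic leaf. In particular, if $l:\bR\to\hat S$ is a lift of a leaf of such a lamination, then $d(l(t),l(-t))$ is unbounded. When $S$ is incompressible, $\hat S=\bH^2$ and this is obvious. The next lemma is a well known consequence.

\begin{lemma}\label{compact}
Suppose that $\lambda$ is realized in $M'$ and that $\alpha_k\to\lambda$. Then for large $k$ the curves $\phi(\alpha_k)$ are homotopic to closed geodesics contained in a fixed compact subset of $M'$.
\end{lemma}

\begin{proof}
It suffices to treat a subsequence with a Hausdorff limit $\lambda'\supset\lambda$. Let $f:S\to M'$ realize $\lambda$, and lift it to $\hat f:\hat S\to\bH^3$. The deck group acts cocompactly on $\hat S$ and properly on $\bH^3$, so a bound on $d(\hat f(x),\hat f(y))$ gives a bound on $d(x,y)$.

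Since $\lambda$ is minimal and filling, $\lambda'\setminus\lambda$ consists of finitely many leaves, each asymptotic to $\lambda$ in both directions. If $l$ lifts one of them, the two halves of $\hat f\circ l$ are asymptotic to unit speed geodesic rays. By Otal's lemma these rays have different endpoints. Hence there is a $C$ such that
\[d(\hat f(l(s)),\hat f(l(t)))\ge|s-t|-C\]
for all lifted leaves $l$ of $\lambda'$. Given $R$, for large $k$ the same inequality holds along lifts of $\alpha_k$, with $C+1$ in place of $C$, whenever $|s-t|\le R$. If $R$ is large, such local quasi-geodesics are uniform quasi-geodesics, and so are uniformly close to geodesics \cite[Chapter 3]{CDP}. Thus the closed geodesics exist and lie within a bounded distance of $f(S)$.
\end{proof}

\subsection{Least area surfaces}
We need a special case of the existence theorem of \cite{SY,SU} and the embedding theorem of Freedman--Hass--Scott \cite[Theorem 5.1]{FHS}.

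\begin{theorem}\label{FHS}
For every Riemannian metric on $S\times S^1$, the homotopy class of the inclusion of $S\times\{\mathrm{pt}\}$ contains a smooth embedding which has least area among all piecewise smooth maps in that class.
\end{theorem}

\section{Cochains and forms}\label{forms}

Let $N$ be a Riemannian manifold, possibly with corners, with a homomorphism $\pi_1(N)\to\Gamma$, and let $X$ be a $\Gamma$-set. An \emph{$X$-partition} on $N$ is a locally finite partition of unity $\mu=(\mu_x)_{x\in X}$ on the universal cover, by locally Lipschitz functions, such that $\mu_{\gamma x}(\gamma y)=\mu_x(y)$ for $\gamma\in\pi_1(N)$. Put $|d\mu|=\sum_x|d\mu_x|$. For an $n$-cochain $c$ on $X$, bounded or not, put
\[\Omega_\mu(c)=\sum_{x_0,\dots,x_n\in X}c(x_0,\dots,x_n)\,\mu_{x_0}\,d\mu_{x_1}\wedge\dots\wedge d\mu_{x_n}.\]
Both expressions descend to $N$. Stokes' Theorem holds for such forms, by smooth approximation of the functions $\mu_x$. Since $\sum\mu_x=1$ and $\sum d\mu_x=0$, we have
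\begin{equation}\label{chain}
d\,\Omega_\mu(c)=\Omega_\mu(\delta c),\qquad |\Omega_\mu(c)|\le\|c\|_\infty|d\mu|^n.
\end{equation}
We say that $\mu$ \emph{puts weights $t_0,\dots,t_n$ at $x_0,\dots,x_n$} on a region if $\mu_x=\sum_{x_i=x}t_i$ there. The $x_i$ need not be distinct. Because $c$ is alternating, on such a region
\begin{equation}\label{simplex}
\Omega_\mu(c)=n!\,c(x_0,\dots,x_n)\,dt_1\wedge\dots\wedge dt_n.
\end{equation}

Two $X$-partitions $\mu,\nu$ on $N$ are joined by the $X$-partition $\eta=(1-t)\mu+t\nu$ on $[0,1]\times N$. The following estimate controls both of the homotopies that we will use to compare integrals.

\begin{lemma}\label{energy}
If $N$ is a compact oriented surface and $c$ is a bounded $3$-cochain, then
\[\Big|\int_{[0,1]\times N}\Omega_\eta(c)\Big|\le12\,\|c\|_\infty\Big(\int_N|d\mu|^2+\int_N|d\nu|^2\Big).\]
Each integral on the right depends only on the conformal class of the metric on $N$.
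\end{lemma}

\begin{proof}
We have $d\eta_x=(\nu_x-\mu_x)\,dt+(1-t)\,d\mu_x+t\,d\nu_x$. In each term of $\Omega_\eta(c)$, exactly one of the three differentials supplies $dt$. Since $\sum|\nu_x-\mu_x|\le2$, this gives $|\Omega_\eta(c)|\le6\|c\|_\infty(|d\mu|+|d\nu|)^2$, and the inequality follows. Multiplying lengths by $e^\psi$ multiplies $|d\mu|^2$ by $e^{-2\psi}$ and the area element by $e^{2\psi}$.
\end{proof}

From now on, $\mu$ denotes the following $\Gamma$-partition on $M$. Choose an equivariant Borel map $p:\bH^3\to\Gamma$ such that $\rho(p(z))o$ is an orbit point nearest to $z$. It takes finitely many values on each bounded set. Choose a smooth kernel $\kappa(y,z)\ge0$ which depends only on $d(y,z)$, vanishes for $d(y,z)\ge1$, and has integral one in $z$. Set
\[\mu_\gamma(y)=\int_{p^{-1}(\gamma)}\kappa(y,z)\,dz.\]
Then $|d\mu|\le D$ everywhere on $M$, where $D=\int|d_y\kappa(y,z)|\,dz$ is a constant.

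\section{Averaging over an end}\label{average}

We first exhaust $E$ by regions whose boundaries have bounded area.

\begin{lemma}\label{surfaces}
For each integer $k\ge1$ there is a smooth embedding $S\to S\times(k,\infty)$, homotopic in $E$ to the inclusion, whose image $\Sigma_k$ has area at most $A$.
\end{lemma}

\begin{proof}
Choose a map $f$ as in (E1) and a number $b$ with $f(S)\subset S\times[k+1,b-1]$. Identify the ends of $S\times[k,b]$ to form $S\times S^1$. Give it a metric which is at least the hyperbolic metric on $S\times(k,b)$ and equals it on $S\times[k+1,b-1]$. Let $U$ be a small product neighborhood of the level $S\times\{k\}$. By the monotonicity formula there is an $\epsilon>0$ such that every properly embedded minimal surface in $U$ meeting this level has area at least $\epsilon$.

Multiply the metric tensor by a smooth function which is at least $1$, equals $1$ on $S\times[k+1,b-1]$, and equals a constant greater than $A/\epsilon$ on $U$. For the new metric, the embedding of Theorem \ref{FHS} has area at most $\area(f)\le A$. It therefore misses $S\times\{k\}$. So it lies in $S\times(k,b)$, and its hyperbolic area is at most $A$. Its projection to $S$ is homotopic to the identity, which gives the homotopy in $E$.
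\end{proof}

Let $W_k\supset S\times[0,k]$ be the compact region between $S$ and $\Sigma_k$. As $M$ has no cusps, each component of its thin part is bounded. Hence the thick part of $E$ is unbounded, and $E$ has infinite volume. Thus
\begin{equation}\label{folner}
\sup_k\area(\partial W_k)<\infty,\qquad\vol(W_k)\to\infty.
\end{equation}
Fix a non-principal ultrafilter on the positive integers, and write $\lim_k$ for the limit along it. For a bounded $3$-cocycle $c$ on $\Gamma$, define
\[\tau(c)=\lim_k\frac1{\vol(W_k)}\int_{W_k}\Omega_\mu(c).\]
The averages are bounded by \eqref{chain}. If $c=\delta b$ with $b$ bounded, then by Stokes' Theorem the integral has absolute value at most $\|b\|_\infty D^2\area(\partial W_k)$, so $\tau(c)=0$. Hence $\tau$ is a linear functional on $\Hb^3_b(\Gamma;\bR)$.

\begin{prop}\label{norm}
We have $\tau(\hat\omega_\rho)=1$, and $v_3|\tau(c)|\le\|c\|_\infty$ for every bounded $3$-cocycle $c$ on $\Gamma$.
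\end{prop}

\begin{proof}
The plan is to express $\tau$ as an average over regular tetrahedra.

\smallskip\noindent\emph{Step 1. An invariant mean.}
Give $\cF=\rho(\Gamma)\backslash\G$ the right invariant measure which projects to volume under $g\mapsto go$, and let $\cF_k$ be the preimage of $W_k$. For a bounded Borel function $f$ on $\cF$, let $m(f)$ be the limit of its averages over $\cF_k$.

Let $h\in\G$, and let $u$ be a smooth compactly supported function on $M$. Integrating $du$ along the segment from $go$ to $gho$, and using right invariance, gives
\[\int_\cF|u(gho)-u(go)|\,dg\le d(o,ho)\int_M|du|.\]
Let $u$ tend to the indicator function of $W_k$, with $\int|du|\to\area(\partial W_k)$. We find that the averages of $f(g)$ and $f(gh)$ over $\cF_k$ differ by at most
\[\|f\|_\infty\,d(o,ho)\,\area(\partial W_k)/\vol(W_k).\]
By \eqref{folner} this tends to zero, uniformly for $h$ in a compact set. In particular $m$ is right invariant.

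Let $\sigma=[x_0,\dots,x_3]$ be a compact, positively oriented regular tetrahedron in $\bH^3$. If $\Omega_\mu(c)=q\,d\!\vol$, then $\int_{g\sigma}\Omega_\mu(c)=\int_\sigma q(gy)\,dy$. Fubini's Theorem on $\cF_k\times\sigma$ and the uniform estimate above give
\begin{equation}\label{fubini}
m\Big(g\mapsto\int_{g\sigma}\Omega_\mu(c)\Big)=\vol(\sigma)\,\tau(c).
\end{equation}

\smallskip\noindent\emph{Step 2. Smearing.}
Identify $\Gamma$ with the orbit $\rho(\Gamma)o$, so that $\mu$ is an $\bH^3$-partition. Let $\bar c$ be any bounded Borel cocycle on the $\Gamma$-set $\bH^3$ which extends $c$. We claim that
\begin{equation}\label{smear}
\vol(\sigma)\,\tau(c)=m\big(g\mapsto\bar c(gx_0,\dots,gx_3)\big).
\end{equation}
On $g\sigma$, let $\nu$ put the barycentric coordinates at the vertices $gx_i$. We take these coordinates from the hyperboloid model, so that they are natural under isometries and under restriction to faces. Let $\eta$ join $\mu$ to $\nu$. The form $\Omega_\eta(\bar c)$ is closed, so Stokes' Theorem and \eqref{simplex} give
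\[\bar c(gx_0,\dots,gx_3)-\int_{g\sigma}\Omega_\mu(c)=\sum_FT_F(g),\qquad T_F(g)=\int_{[0,1]\times gF}\Omega_\eta(\bar c),\]
where $F$ runs over the four oriented faces of $\sigma$. Each $T_F$ is a Borel function on $\cF$, and it is bounded by Lemma \ref{energy}. Its value depends only on the oriented triangle $gF$. The half-turn $r\in\G$ about an altitude of $F$ preserves $F$ and reverses its orientation. Hence $T_F(gr)=-T_F(g)$, and so $m(T_F)=0$. Now \eqref{smear} follows from \eqref{fubini}.

\smallskip\noindent\emph{Step 3. Two choices of $\bar c$.}
For $c=\hat\omega_\rho$, take $\bar c=\Vol$. Then \eqref{smear} says that $\tau(\hat\omega_\rho)=1$. For arbitrary $c$, take $\bar c=p^*c$. Then $\vol(\sigma)|\tau(c)|\le\|c\|_\infty$, and $\vol(\sigma)\to v_3$ as the edge length of $\sigma$ tends to infinity.
\end{proof}

\section{Bounding volume in a second metric}\label{above}

In this section we show that the integrals defining $\tau(\hat\omega_{\rho'})$ are bounded when $\lambda$ is realized in $M'$. To do so, we compare $\mu$ on $\Sigma_k$ with a partition built from a pants decomposition.

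\subsection{Short pants decompositions}
The surface $\Sigma_k$ has an \emph{induced} metric from $M$, and a \emph{hyperbolic} metric conformal to it. Both have area at most $A$. By Bers' Theorem, the hyperbolic metric has a geodesic pants decomposition $\cP_k$ whose curves have length at most $L=L(S)$. By the Collar Lemma, these curves have disjoint collars of width $w=w(L)>0$ on each side \cite[Chapters 4 and 5]{Buser}. We regard the curves as lying on $S$ by Lemma \ref{surfaces}.

\begin{lemma}\label{converge}
The curves of $\cP_1,\cP_2,\dots$, listed in a single sequence, converge to $\lambda$.
\end{lemma}

\begin{proof}
The collar of a curve of $\cP_k$ is foliated by equidistant curves $\alpha_t$, $|t|<w$, of hyperbolic length at most $L\cosh w$. If $\ell(t)$ is the induced length of $\alpha_t$, the Cauchy--Schwarz inequality gives $\int_{-w}^w\ell(t)^2\,dt\le AL\cosh w$. So some $\alpha=\alpha_t$ has length at most $L'=L'(S)$ in $M$.

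For large $k$ the $L'$-neighborhood of $\alpha$ lies in $E$. If $\alpha$ were trivial in $M$, it would contract in this neighborhood, which is impossible because $\alpha$ is essential in $E$. So $\alpha$ is loxodromic. Pushing along perpendiculars to the axis homotopes it to a closed geodesic through loops of length at most $L'$.

Let $K\supset S$ be a compact subset of $M$. Loops of length at most $L'$ meeting $K$ represent finitely many conjugacy classes. For each non-trivial one, all representatives of length at most $L'$ lie within a bounded distance of the closed geodesic. Since the $\Sigma_k$ exit, our homotopy misses $K$ for large $k$, and in particular it stays in $E$. Now apply (E2).
\end{proof}

Cut each hyperbolic pair of pants of $\cP_k$ along its three seams into two right-angled hexagons, which are mirror images of each other. Such a hexagon $H$ has three sides $e_0,e_1,e_2$ on pants curves. Let $s_i$ be the seam opposite $e_i$, and let $B_i$ be the union of $s_i$ and the two sides adjacent to it. On $H$ define
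\[u_i=d(\cdot,B_i),\qquad t_i=u_i/(u_0+u_1+u_2).\]

\begin{lemma}\label{hexagon}
The functions $t_i$ are well defined and Lipschitz, and $\sum|dt_i|\le D'$ in the hyperbolic metric, where $D'$ depends only on $S$. Moreover $t_i=1$ on $e_i$, $t_i=0$ on $s_i$, and $\int_Hdt_1\wedge dt_2=\pm\frac12$.
\end{lemma}

\begin{proof}
First, $d(e_j,B_j)\ge w$. Indeed, a path in $H$ from $e_j$ to $B_j$ either reaches another boundary curve of the pair of pants, or forms an essential arc together with its mirror image. In both cases it leaves the collar.

Let $x\in H$. The geodesics containing the seams bound three disjoint half-planes outside $H$. One of them subtends an angle at most $2\pi/3$ at $x$, so $d(x,s_i)\ge\frac12\log3>\frac12$ for some $i$. If $x$ is within $w/2$ of some $e_j$, then $u_j(x)\ge w/2$. Otherwise $u_i(x)\ge\frac12\min(w,1)$. Thus $\sum u_i\ge\frac12\min(w,1)$ on $H$. The $u_i$ are $1$-Lipschitz, so we may take $D'=12/\min(w,1)$.

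The boundary values are clear from the definition. Only $s_0$ contributes to $\int_{\partial H}t_1\,dt_2$. Along it $t_1=1-t_2$, and $t_2$ has the values $0$ and $1$ at its endpoints. So the integral is $\pm\frac12$.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{bounded}
If $\lambda$ is realized in $M'$, then $\displaystyle\sup_k\Big|\int_{W_k}\Omega_\mu(\hat\omega_{\rho'})\Big|<\infty$.
\end{prop}

\begin{proof}
By Lemmas \ref{converge} and \ref{compact}, after discarding finitely many $k$, all curves of all the $\cP_k$ are represented by closed geodesics in one compact set $K\subset M'$. These geodesics have length at least some $\epsilon>0$.

\smallskip\noindent\emph{Step 1. A primitive.}
Since $M'$ is homotopy equivalent to $M$, its volume form is $d\zeta$ for a smooth $2$-form $\zeta$, which we lift to $\bH^3$. Let $X$ be the union of $\bH^3$ and the fixed points of the non-trivial elements of $\rho'(\Gamma)$, with $\Gamma$ acting by $\rho'$. The convex hull of a finite subset of $X$ lies within a bounded distance of finitely many axes, so $\zeta$ is bounded on it. Integrating over geodesic triangles therefore defines a $2$-cochain on $X$,
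\[\hat\zeta(x_0,x_1,x_2)=\int_{[x_0,x_1,x_2]}\zeta.\]
Stokes' Theorem, with ideal vertices cut off by shrinking horoballs, gives $\delta\hat\zeta=\Vol$.

Regard $\mu$ as an $X$-partition by means of $\gamma\mapsto\rho'(\gamma)o$. Then $\Omega_\mu(\hat\omega_{\rho'})=d\,\Omega_\mu(\hat\zeta)$. Since $\partial W_k$ consists of $\Sigma_k$ and the fixed surface $S$, it suffices to bound $\int_{\Sigma_k}\Omega_\mu(\hat\zeta)$.

\smallskip\noindent\emph{Step 2. Changing the partition.}
Orient the curves of $\cP_k$. Each lift of one of them to the universal cover of $\Sigma_k$ has a cyclic stabilizer with a preferred generator. Label the lift by the attracting fixed point in $X$ of that generator. This labeling is equivariant. On a lifted hexagon whose sides $e_0,e_1,e_2$ have labels $\xi_0,\xi_1,\xi_2$, let $\nu$ put the weights $t_0,t_1,t_2$ at $\xi_0,\xi_1,\xi_2$.

These definitions agree along a lifted pants curve, where all the weight is at its label. They agree along a seam by mirror symmetry, since only the two lifts joined by the seam carry weight there. So $\nu$ is an $X$-partition on $\Sigma_k$.

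We compute $\int|d\mu|^2\le D^2A$ in the induced metric, and $\int|d\nu|^2\le D'^2A$ in the hyperbolic metric. Let $\eta$ join $\mu$ to $\nu$. Stokes' Theorem and Lemma \ref{energy} give
\[\Big|\int_{\Sigma_k}\Omega_\nu(\hat\zeta)-\int_{\Sigma_k}\Omega_\mu(\hat\zeta)\Big|=\Big|\int_{[0,1]\times\Sigma_k}\Omega_\eta(\Vol)\Big|\le12\,v_3A\,(D^2+D'^2).\]
By \eqref{simplex} and Lemma \ref{hexagon},
\begin{equation}\label{triangles}
\int_{\Sigma_k}\Omega_\nu(\hat\zeta)=\sum_H\pm\hat\zeta(\xi_0,\xi_1,\xi_2),
\end{equation}
with one term for each of the $2|\chi(S)|$ hexagons.

\smallskip\noindent\emph{Step 3. The ideal triangles stay in a compact set.}
Consider the two terms of \eqref{triangles} coming from a pair of pants $Y$. Suppose that two labels of one hexagon coincide. The two corresponding stabilizers generate $\pi_1(Y)$, so its image under $\rho'$ fixes a point at infinity and is cyclic. Then only two labels are available, and both terms vanish.

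Otherwise, the two ideal triangles form the usual pleated pair of pants, obtained by spinning the seams around the boundary curves \cite[Chapter 8]{Thurston}. That is, they glue to the interior of a hyperbolic pair of pants $Y'$ with geodesic boundary, and their projections define a $1$-Lipschitz map $Y'\to M'$ taking the boundary curves, at unit speed, to the corresponding closed geodesics in $K$.

A shortest essential loop in $Y'$ is a boundary curve, so it has length at least $\epsilon$. Also $Y'$ has area $2\pi$. Placing disjoint embedded discs of radius $\epsilon/2$ along a shortest path to $\partial Y'$ shows that every point of $Y'$ is within some distance $R=R(\epsilon)$ of $\partial Y'$. Hence both triangles project into the closed $R$-neighborhood $K'$ of $K$. Each term of \eqref{triangles} therefore has absolute value at most $\pi\max_{K'}|\zeta|$, which does not depend on $k$.
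\end{proof}

\section{Different ends give separated classes}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{functional}]
Take the functional $\tau$ of \S\ref{average}. Parts (i) and (ii) are Proposition \ref{norm}. Part (iii) follows from Proposition \ref{bounded}, because $\vol(W_k)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $i$, and let $\lambda$ be the ending lamination of $M_{\rho_i}$ given by the hypothesis. By Theorem \ref{NS}, it is realized in $M_{\rho_j}$ for every $j\ne i$. The functional of Theorem \ref{functional} gives
\[v_3|a_i|=v_3\Big|\tau\Big(\sum_ja_j[\hat\omega_{\rho_j}]\Big)\Big|\le\Big\|\sum_ja_j[\hat\omega_{\rho_j}]\Big\|_\infty.\qedhere\]
\end{proof}

Corollary 6.4 of \cite{Farre} states the hypothesis in the covers associated to the ends. That version follows in the same way, since a lamination realized in a cover of $M_{\rho_j}$ is realized in $M_{\rho_j}$.

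\end{document}
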